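# A short proof that radial and convex hulls preserve travel time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caponio, Corona and Taha proved that a field of velocity sets on a manifold, its radial hull and its convex hull give the same infimum travel time between distinct points. For the convex hull they assume a controllability condition at the target. We give a short, self-contained proof at full strength. The radial case follows from the chain rule. The convex case follows from one elementary inequality, applied twice. The same inequality lets us remove the controllability condition for their two-field velocity law.

## 1. Results and previous work

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\ge2$, not necessarily complete. A *velocity law* is a continuous map that assigns to each unit vector $u\in UT_xM$ a vector $Y_x(u)\in T_xM$. Put
$$
S_x=Y_x(UT_xM),\qquad B_x=[0,1]\cdot S_x,\qquad C_x=\operatorname{co}B_x .
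$$
For $A\in\{S,B,C\}$, an *$A$-curve* is an absolutely continuous curve $\gamma$ with $\dot\gamma(t)\in A_{\gamma(t)}$ almost everywhere. Let $T_A(p,q)\in[0,\infty]$ be the infimum of the durations $T>0$ of $A$-curves from $p$ to $q$. Clearly $T_C\le T_B\le T_S$.

The central result of [1] is the following. It consists of Theorems 5.1 and 5.3 of that paper, where $T_S,T_B,T_C$ are written $\mathcal T_{\mathcal S},\mathcal T,\widehat{\mathcal T}$.

**Theorem 1 (Caponio–Corona–Taha).**

(a) *If $p\ne q$, or if $p=q$ and $0\in S_p$, then $T_S(p,q)=T_B(p,q)$.*

(b) *If $Y$ is locally Lipschitz and $0\in\operatorname{int}C_q$, then $T_B(p,q)=T_C(p,q)$ for every $p$.*

### Known proofs

In [1], part (a) is proved by a time change. Its justification uses a lemma on gauges and an outer-regularity argument for the set of times at which the new clock stands still. Closely related results are in [5].

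The proof of (b) in [1] rests on three substantial theorems:

1. the Filippov–Ważewski relaxation theorem [2, p. 124];
2. Filippov's continuous-dependence theorem for differential inclusions [2, pp. 120–121];
3. the estimate of the minimum time under Petrov's condition [3, Prop. 2.10].

It also needs a lemma on Hausdorff distances, an induction over charts, and a check that the final correction stays in a chart.

Another known approach to such statements uses the controllability–extremality theorems of Warga [11] and Kaśkosz [8]; see [10] for manifolds. These are strengthened forms of the maximum principle.

### What is new

Sections 2 and 3 prove Theorem 1 without any of these results, and without any lemma of [1]. Apart from basic real analysis, we use only Whitney's embedding theorem and the existence of integral curves of Lipschitz vector fields.

- In (a) we use the same clock as [1], but differentiate its right inverse. The times at which the clock stands still then need no treatment.
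- In (b) one inequality, obtained by expanding a square, replaces all three theorems above. No measurable selection or decomposition into convex combinations is needed. Since $B_x$ is radial, cutting off an admissible vector field keeps it admissible. This removes both the induction over charts and the localization check.

The ideas behind the inequality are classical. We choose controls by the extremal aiming rule of Krasovskii and Subbotin [9]. Square-root error bounds like (7) below are known for Euler schemes [6, 7]. Geometric iteration is a standard way to exploit Petrov's condition [4, §8.2]. The simplification comes from making one estimate on the whole manifold give both the approximation and the exact arrival.

We also obtain a new result for the law that is the subject of [1]:
$$
Y_x(u)=\bigl(\eta(x)+g_x(Z_x,u)\bigr)u+W_x,\qquad \eta\ge0. \tag{1}
$$
The fields $Z,W$ are written $\widehat Z,\widehat W$ there.

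**Theorem 2.** *For the law (1), with $\eta,Z,W$ locally Lipschitz, $T_B(p,q)=T_C(p,q)$ for all $p,q\in M$. Hence $T_S(p,q)=T_B(p,q)=T_C(p,q)$ whenever $p\neq q$, with no controllability assumption.*

Theorem 2 is proved in Section 4, which is not needed for Theorem 1.

**Convention.** We embed $M$ as a closed submanifold of some $\mathbb R^N$, not necessarily isometrically. Unless stated otherwise, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are Euclidean.

## 2. Proof of Theorem 1(a)

If $p=q$ and $0\in S_p$, constant curves show that both times are zero. So let $p\ne q$, and let $\gamma:[0,T]\to M$ be a $B$-curve from $p$ to $q$.

For $v\in B_x$, let $\ell(x,v)$ be the least $\lambda\in[0,1]$ with $v\in\lambda S_x$. By continuity of $Y$ and compactness of the unit spheres, this minimum exists and the sublevel sets of $\ell$ are closed. In particular $\ell$ is Borel, and we may define
$$
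s(t)=\int_0^t\ell(\gamma,\dot\gamma).
$$
The function $s$ is nondecreasing and $1$-Lipschitz. Outside a null set $E$, both $s$ and $\gamma$ are differentiable and
$$
\dot\gamma(t)\in s'(t)\,S_{\gamma(t)}. \tag{2}
$$
If $R$ bounds $|Y|$ over the image of $\gamma$, it follows that
$$
|\gamma(t)-\gamma(t')|\le R\,|s(t)-s(t')|. \tag{3}
$$
In particular, $L:=s(T)$ lies in $(0,T]$.

For $r\in[0,L]$ put $\tau(r)=\min s^{-1}(r)$ and $\sigma(r)=\gamma(\tau(r))$. By (3), $\sigma$ is Lipschitz and joins $p$ to $q$.

The function $\tau$ is increasing, hence differentiable almost everywhere. The set $s(E)$ is null because $s$ is Lipschitz. Thus, for almost every $r$, the derivative $\tau'(r)$ exists and $\tau(r)\notin E$. For such $r$, differentiating $s(\tau(r))=r$ gives $s'(\tau(r))\,\tau'(r)=1$. By (2),
$$
\dot\sigma(r)=\tau'(r)\,\dot\gamma(\tau(r))\in S_{\sigma(r)} .
$$
So $T_S(p,q)\le L\le T$. Take the infimum over $\gamma$. ∎

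## 3. Proof of Theorem 1(b)

### Admissible vector fields

Let $Y$ be locally Lipschitz and let $K\subset M$ be compact. Choose finitely many smooth functions $\chi_i:M\to[0,1]$, each compactly supported in the domain of a $g$-orthonormal frame $E_{i1},\dots,E_{in}$, so that at each point of $K$ some $\chi_i$ equals $1$. Let $\mathcal F$ be the family of vector fields
$$
X(x)=\lambda\,\chi_i(x)\,Y_x\Bigl(\sum_j\omega_jE_{ij}(x)\Bigr),\qquad \lambda\in[0,1],\quad \omega\in\mathbb S^{n-1},
$$
extended by zero. They are supported in one compact set, and are uniformly bounded and uniformly Lipschitz. Their integral curves therefore exist for all time, and they are $B$-curves. Moreover, $B_z=\{X(z):X\in\mathcal F\}$ for $z\in K$.

Multiplying $Y$ by a positive constant only changes the unit of time. So we may assume that
$$
|X(x)|\le1,\qquad |X(x)-X(x')|\le|x-x'|\qquad(X\in\mathcal F,\ x,x'\in M). \tag{4}
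$$
A linear function has the same maximum on a set as on its convex hull. Hence, for each $e\in\mathbb R^N$,
$$
H_e(z):=\max_{v\in C_z}\langle e,v\rangle=\max_{X\in\mathcal F}\langle e,X(z)\rangle\qquad(z\in K). \tag{5}
$$
In particular, $H_e$ is $|e|$-Lipschitz on $K$.

### The inequality

**Lemma 3.** *Let $y:[0,h]\to K$ be a $C$-curve, and let $w\in\mathbb R^N$ satisfy $\dot y(t)+w\in C_{y(t)}$ almost everywhere. (The choice $w=0$ is always allowed.) Given $x_0\in M$, put $e=y(0)-x_0$ and $d=|e|$. Then some $X\in\mathcal F$ has an integral curve $x$ with $x(0)=x_0$ and*
$$
|y(h)-x(h)|^2\le(1+h)^2d^2+5h^2-2h\langle e,w\rangle . \tag{6}
$$

*Proof.* Let $\mu=H_e(y(0))$, and choose $X$ with $\langle e,X(y(0))\rangle=\mu$. Both curves have speed at most $1$, so $|y(t)-y(0)|\le t$ and $|x(t)-y(0)|\le d+t$. By (5) and (4),
$$
\langle e,\dot y(t)+w\rangle\le\mu+td,\qquad \langle e,\dot x(t)\rangle\ge\mu-(d+t)d .
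$$
Write $y(h)-x(h)=e+\int_0^h(\dot y-\dot x)$. The integral has norm at most $2h$. By the two bounds above, its inner product with $e$ is at most $hd^2+h^2d-h\langle e,w\rangle$. Expanding the square gives
$$
|y(h)-x(h)|^2\le d^2+2hd^2+2h^2d-2h\langle e,w\rangle+4h^2 .
$$
Now use $2d\le d^2+1$. ∎

Let $\gamma:[0,T]\to M$ be a $C$-curve from $p$ to $q$, and take $K=\gamma([0,T])$. It suffices to show that $T_B(p,q)\le T$.

### Step 1: follow $\gamma$

Divide $[0,T]$ into $m$ intervals of length $h=T/m$. Starting at $p$, apply Lemma 3 with $w=0$ to the successive pieces of $\gamma$. The distances $d_k$ to $\gamma(kh)$ after $k$ steps satisfy $d_0=0$ and $d_{k+1}^2\le(1+h)^2d_k^2+5h^2$. We obtain a $B$-curve of duration $T$ that starts at $p$ and ends at distance $d_m$ from $q$, where
$$
d_m^2\le5mh^2(1+h)^{2m}\le\frac{5T^2\exp(2T)}{m}. \tag{7}
$$

### Step 2: land on $q$

By hypothesis, $C_q$ contains the closed ball of some radius $2\rho>0$ about $0$ in $T_qM$. Let $x_0\in M$ and $d=|q-x_0|>0$. If $d$ is small, the orthogonal projection of $q-x_0$ onto $T_qM$ has length at least $d/2$. The vector $w$ of length $2\rho$ along this projection lies in $C_q$ and satisfies $\langle q-x_0,w\rangle\ge\rho d$.

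Apply Lemma 3 with this $w$, the constant curve $y\equiv q$, and $h=\rho d/5$. The new distance $d'$ to $q$ satisfies
$$
d'^{\,2}\le\bigl((1+\rho d/5)^2-\rho^2/5\bigr)\,d^2 .
$$
Hence there are $\delta>0$ and $\kappa\in(0,1)$ such that $d'\le\kappa d$ whenever $d\le\delta$.

Starting from $d\le\delta$, repeat this move, stopping if $q$ is reached. The distances tend to zero, and the durations add up to at most $\rho d/(5(1-\kappa))$. The concatenation is $1$-Lipschitz, so it extends to a $B$-curve that ends exactly at $q$.

For large $m$ we can append this curve to the one from Step 1. By (7),
$$
T_B(p,q)\le T+\frac{\rho\,d_m}{5(1-\kappa)}\longrightarrow T\qquad(m\to\infty).
$$
This completes the proof of Theorem 1. ∎

**Remark.** The introduction of [1] also allows the directions to be restricted to sets locally of the form $\Phi_x(\Theta)$. Here $\Theta$ is compact, and $\Phi$ is continuous and uniformly Lipschitz in $x$. Both of our proofs cover this case: in the definition of $\mathcal F$, replace $\sum_j\omega_jE_{ij}(x)$ by $\Phi_x(\omega)$, with $\omega\in\Theta$.

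## 4. Removing the controllability assumption

We first show that one interior velocity, anywhere along a $C$-curve, is enough. This statement is in the spirit of [8, 11]. We derive it directly from Lemma 3.

**Proposition 4.** *Let $Y$ be locally Lipschitz, and let $\gamma:[0,T]\to M$ be a $C$-curve from $p$ to $q$. Suppose that at some $t_0\in(0,T)$ the derivative $v=\dot\gamma(t_0)$ exists and lies in $\operatorname{int}C_{\gamma(t_0)}$. Then a $B$-curve of duration $T$ joins $p$ to $q$.*

*Proof.* Put $z=\gamma(t_0)$. It suffices to find $\theta\in(0,T-t_0)$ with the following property:

> $(*)$ Every point $a$ near $z$ is joined to every point $b$ near $\gamma(t_0+\theta)$ by a $B$-curve of duration $\theta$.

Indeed, Step 1 did not use the hypothesis at the target, so it joins $p$ to such a point $a$ in time $t_0$. Applied to the law $-Y$ and the reversed curve, it also joins such a point $b$ to $q$ in time $T-t_0-\theta$.

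To prove $(*)$, we restrict to a chart about $z$ and so take $M=\mathbb R^n=\mathbb R^N$. Let $K$ be a closed ball centred at $z$, and choose the unit of time so that (4) holds.

Choose $\rho\in(0,1)$ with $H_e(z)\ge\langle e,v\rangle+3\rho$ for all unit vectors $e$. Let $U\subset K$ be an open ball about $z$ of radius at most $\rho$. By (5), $H_e(x)\ge\langle e,v\rangle+2\rho$ for all $x\in U$ and all unit $e$. So for $x\in U$, the convex set $C_x$ contains the closed ball of radius $2\rho$ about $v$.

Fix $\theta$ so small that $b=\gamma(t_0+\theta)$ satisfies
$$
b\in U,\qquad |(b-z)/\theta-v|<\rho .
$$
These conditions also hold for all nearby $b$. For any such $b$, the segment $y(t)=z+t(b-z)/\theta$, $0\le t\le\theta$, satisfies $\dot y+w\in C_y$ whenever $|w|\le\rho$.

Choose $\kappa\in(0,1)$ so close to $1$ that, with $h_0=(1-\kappa)\theta$,
$$
\max\bigl\{\rho^2/5,\ (1+h_0)^2-\rho^2/5\bigr\}\le\kappa^2 .
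$$
Put $h_k=\kappa^kh_0$ and $r_k=5h_k/\rho$. Then $\sum_k h_k=\theta$.

Start at any $a$ with $|a-z|\le r_0$. Apply Lemma 3 to successive pieces of $y$ of durations $h_k$, with $w=\rho e/|e|$, or $w=0$ if $e=0$. The successive distances to $y$ satisfy
$$
d_{k+1}^2\le(1+h_k)^2d_k^2-2\rho h_kd_k+5h_k^2 .
$$
The right side is convex in $d_k$. At $d_k=0$ it equals $(\rho^2/5)r_k^2$, and at $d_k=r_k$ it equals $((1+h_k)^2-\rho^2/5)r_k^2$. Hence $d_k\le r_k$ implies $d_{k+1}\le\kappa r_k=r_{k+1}$. By induction $d_k\to0$, so the $1$-Lipschitz concatenation reaches $y(\theta)=b$ at time $\theta$. ∎

For the law (1), every velocity added by convexification becomes interior when it is slowed down.

**Lemma 5.** *For the law (1), if $v\in C_x\setminus B_x$ and $0<c<1$, then $cv\in\operatorname{int}C_x$.*

*Proof.* We drop $x$ from the notation. In this proof, inner products and norms are those of $g_x$. Suppose that $0\ne v\in C$ and $cv\notin\operatorname{int}C$. We show that $v\in B$.

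There is a unit vector $\xi$ with $\langle\xi,z\rangle\le c\langle\xi,v\rangle$ for all $z\in C$. Taking $z=0$ and $z=v$ gives $\langle\xi,v\rangle=0$. Thus $\langle\xi,\cdot\rangle\le0$ on $C=\operatorname{co}(\{0\}\cup S)$, and therefore
$$
v\in[0,1]\cdot\operatorname{co}\Sigma,\qquad\text{where }\Sigma=S\cap\xi^\perp\neq\emptyset.
$$
Note that $\Sigma$ is the set of maximizers of $\langle\xi,\cdot\rangle$ on $S$.

We claim that $\Sigma$ is a point or the boundary of a ball in the linear space $\xi^\perp$. The ray from $0$ through a nonzero point of such a ball leaves the ball through its boundary. So the claim gives $v\in[0,1]\cdot\Sigma\subset B$, as required.

*Case $\eta=0$.* The vector $2(Y(u)-W)-Z=2\langle Z,u\rangle u-Z$ is the reflection of $Z$ in the line $\mathbb Ru$. It ranges over all vectors of length $|Z|$. So $S$ is a round sphere or a point, and $\Sigma$ is a point.

*Case $\eta>0$.* Write $Z=a\xi+Z'$ and $u=t\xi+u'$, with $Z',u'\perp\xi$. Then
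$$
\langle\xi,Y(u)-W\rangle=\eta t+at^2+t\langle Z',u'\rangle\le G(t^2),
$$
where
$$
G(s)=\eta\sqrt s+as+|Z'|\sqrt{s(1-s)} .
$$
For $t\ne0$, equality holds exactly when $t>0$ and $\langle Z',u'\rangle=|Z'||u'|$. This can be arranged for every $t\in(0,1]$.

The function $G$ is strictly concave on $[0,1]$, and $G'(0^+)=+\infty$. So it has a unique maximizer $s_*$, and $s_*>0$. The maximizing directions $u$ are therefore exactly those with $t=\sqrt{s_*}$ and $\langle Z',u'\rangle=|Z'||u'|$.

If $Z'\ne0$, there is only one such $u$. If $Z'=0$, then $u'$ ranges over the sphere of radius $\sqrt{1-s_*}$ in $\xi^\perp$, and $Y(u)$ equals $(\eta+a\sqrt{s_*})u'$ plus a constant vector. This proves the claim. ∎

**Proof of Theorem 2.** Let $\gamma:[0,T]\to M$ be a $C$-curve from $p$ to $q$. If $\gamma$ is a $B$-curve, then $T_B(p,q)\le T$.

Otherwise $\dot\gamma(t_0)\in C_{\gamma(t_0)}\setminus B_{\gamma(t_0)}$ for some $t_0\in(0,T)$. For $0<c<1$, Lemma 5 shows that the $C$-curve $t\mapsto\gamma(ct)$ satisfies the hypothesis of Proposition 4. Hence $T_B(p,q)\le T/c$, and we let $c\to1$.

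Thus $T_B=T_C$. The last assertion follows from Theorem 1(a). ∎

**Remark.** Theorem 2 fails for general smooth laws, as a variant of a classical example shows. On $\mathbb R^3$ take
$$
Y_x(u)=(1,\ u_1,\ x_2^2+1-u_1^2).
$$
Then $t\mapsto(t,0,0)$ is a $C$-curve from $0$ to $(1,0,0)$. Along a $B$-curve with these endpoints, $x_3$ would be nondecreasing, hence constant. This forces $x_2\dot x_2=0$ and $\dot x_1=|\dot x_2|$ almost everywhere. Then $x_2\equiv0$ and $x_1\equiv0$, a contradiction. So for these endpoints $T_C\le1$, while $T_B=\infty$.

## Appendix. The completeness theorem

The only other theorem in the body of [1], Theorem 5.9, also has a short proof. Here norms are those of $g$.

That theorem concerns the law (1) with smooth data. It assumes that $(M,g)$ is complete and that $\eta$ is bounded. It also assumes the Finsler regime on $M_+=\{\eta>0\}$: $|Z|<\eta/2$, and $-W$ lies inside the hypersurface $\{(\eta+g(Z,u))u:|u|=1\}$. The conclusion is that the Finsler metric $F$ with unit balls $B_x$ is forward and backward complete on $M_+$.

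*Proof.* On $M_+$ the hypotheses give $|W|<3\eta/2$. Hence $|Y|\le3\eta$, that is, $|v|\le3\eta F(v)$. Let $\gamma$ be a curve in $M_+$ that starts or ends at $p$ and has $F$-length at most $R$. It stays in the compact $g$-ball of radius $3R\sup\eta$ about $p$. On that ball $|d\eta|\le A$ for some $A$, so
$$
|(\log\eta\circ\gamma)'|\le3A\,F(\dot\gamma).
$$
Thus $\eta\ge\eta(p)\exp(-3AR)$ along $\gamma$. All forward and backward $F$-balls are therefore relatively compact in $M_+$, which implies completeness. ∎
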